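# The Chen–Berger robust distributed source coding theorem by exchanging one codeword

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Chen and Berger's *Robust Distributed Source Coding*, their achievable rate–distortion region. The proof uses no random codebook, no binning and no Markov lemma. We take an optimal code and try to insert one new codeword at its least valuable message. No such change can improve the code, and the sum of the resulting inequalities is the required coding bound. The only limit theorem used is the weak law of large numbers.

## 1. The theorem

Logarithms are natural. Alphabets are finite, as in [1]; Section 5 removes this restriction. We write $A-B-C$ for a Markov chain.

The source consists of $n$ independent copies of $(X,Y_1,Y_2)$. Encoder $i\in\{1,2\}$ sees $Y_i^n$ and sends a message. Decoder $i$ receives message $i$ only, and decoder 3 receives both. Each decoder estimates $X^n$ under a distortion measure $d:\mathcal X\times\mathcal X\to[0,d_{\max}]$.

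A tuple $(R_1,R_2,D_1,D_2,D_3)$ is *achievable* if the following holds for every $\epsilon>0$ and all large $n$. There are deterministic encoders and decoders such that message $i$ takes at most $\exp(n(R_i+\epsilon))$ values and decoder $j$ has expected per-letter distortion below $D_j+\epsilon$.

**Theorem 1** (Chen and Berger [1, Theorem 1]). *Suppose that*

$$
(U_1,W_1)-Y_1-(X,Y_2,U_2,W_2),\qquad (U_2,W_2)-Y_2-(X,Y_1,U_1,W_1). \tag{1}
$$

*Write $U=(U_1,U_2)$. Suppose that $\hat X_1=f_1(U_1)$, $\hat X_2=f_2(U_2)$ and $\hat X_3=f_3(U,W_1,W_2)$ satisfy $\mathbb E\,d(X,\hat X_j)\le D_j$ for $j=1,2,3$, and that*

$$
\begin{aligned}
R_1&\ge \alpha:=I(Y_1;U_1)+I(Y_1;W_1\mid U,W_2),\\
R_2&\ge \beta:=I(Y_2;U_2)+I(Y_2;W_2\mid U,W_1),\\
R_1+R_2&\ge \sigma:=I(Y_1;U_1)+I(Y_2;U_2)+I(Y_1,Y_2;W_1,W_2\mid U).
\end{aligned} \tag{2}
$$

*Then $(R_1,R_2,D_1,D_2,D_3)$ is achievable. So is every convex combination of such tuples.*

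## 2. Previous proofs and what is new

**Previous proofs.** Theorem 1 contains the direct part of the Wyner–Ziv theorem [2] and the Berger–Tung inner bound [3] for the CEO problem. Chen and Berger sketch a proof that applies the Heegard–Berger scheme [4] twice and then time-shares. Written out, this route needs random codebooks, random binning, covering and packing lemmas, and the Markov lemma; see [5, Chapters 11–12].

Later proofs of the Berger–Tung bound avoid the Markov lemma. They use output statistics of random binning [6], stochastic coders with Jensen's inequality [7], or soft covering [8].

The simplest previous method that I know is the Poisson matching lemma of Li and Anantharam [9]. Liu and Li [10] extend it to general acyclic networks, and it remains the tool used in recent work on the Wyner–Ziv problem [11, 12]. On a finite set it says the following. Let $T_u$ be independent unit exponentials and let $P,Q$ be distributions. Then $\arg\min_u T_u/P(u)$ has law $P$. Given that this minimizer is $u$, the minimizer for $Q$ is also $u$ with probability at least $(1+P(u)/Q(u))^{-1}$. Four applications and time sharing give Theorem 1.

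**What is new.** All these proofs construct and analyse a random ensemble of codes. The contribution here is an exchange argument, the proof of Lemma 2, that makes the ensemble unnecessary. To my knowledge this argument is new. Compared with Poisson matching, it removes each of these steps:

1. constructing a random code from exponential variables or a Poisson process;
2. finding the law of the encoder's selection;
3. proving the matching inequality;
4. checking independence from the code, and accounting for disagreement between the encoder's selection and the decoder's;
5. extracting a deterministic code from the ensemble.

They are replaced by one pointwise inequality, (4) below, and the identity $\int_0^\infty \mathbf 1\{t<x\}\,dt=x$ for $x\ge0$. The encoder never selects a codeword for the decoder to recover, so there is no decoding error to analyse. The other ingredients are successive coding, the law of large numbers and time sharing, which the matching route needs as well.

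The *inequality* in Lemma 2 is not new: the matching lemma gives a somewhat sharper one-shot bound. The difference does not affect Theorem 1.

**Borrowed ideas.** The decoding order and the reduction to two corner points are from [1]. Reasoning from an extremal code goes back to Feinstein [13], and Barman and Fawzi [14] analyse channel codes by greedy optimization. Summing exchange inequalities is standard in the analysis of local search [15, 16]. The level sets used below are those of correlated sampling [17, 18]. No result of these papers is used in the proof.

## 3. The proof

### 3.1 The exchange lemma

In the lemma, an encoder sees $A$ and sends one of $M$ messages. A decoder sees the message and $S$, outputs $v$, and earns a reward $\varphi$. The lemma compares the best such code with drawing $v$ directly from $p(\cdot\mid A)$.

**Lemma 2.** *Let $\Omega$ be a random variable with finite range, and let $A$ and $S$ be functions of $\Omega$. Let $p(v\mid a)$ and $q(v\mid s)$ be conditional distributions on a finite set $\mathcal V$, and let $c>0$. Suppose $\varphi(\omega,v)\ge0$ and*

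$$
\varphi(\omega,v)>0\quad\Longrightarrow\quad p(v\mid A(\omega))\le c\,q(v\mid S(\omega)). \tag{3}
$$

*Then for every positive integer $M$ there are maps $e$ into $\{1,\dots,M\}$ and $g$ into $\mathcal V$ such that*

$$
\mathbb E\,\varphi\big(\Omega,g(e(A),S)\big)\ \ge\ \frac{1}{1+c/M}\ \mathbb E\sum_v p(v\mid A)\,\varphi(\Omega,v).
$$

*Proof.* Among the finitely many pairs $(e,g)$, take one that maximizes $\mathbb EF$, where $F=\varphi(\Omega,g(e(A),S))$. Choose a message $m$ with

$$
\mathbb E\big[F\,\mathbf 1\{e(A)=m\}\big]\le \mathbb EF/M .
$$

For $v\in\mathcal V$ and $t>0$, modify the code in two ways, leaving all other values unchanged:

- reset $e(a)$ to $m$ whenever $t<p(v\mid a)$;
- reset $g(m,s)$ to $v$ whenever $t<c\,q(v\mid s)$.

Let $F'$ be the reward of the modified code. With $e$ still denoting the original encoder, define the events

$$
B=\{t<p(v\mid A)\},\qquad C=\{e(A)=m,\ t<c\,q(v\mid S)\}.
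$$

On $B$ we have $F'\ge\varphi(\Omega,v)$: either the right side is zero, or (3) shows that the new output is $v$. Outside $B\cup C$ the output is unchanged, so $F'=F$. Everywhere $F'\ge0$. Hence

$$
F'-F\ \ge\ \mathbf 1_B\,\varphi(\Omega,v)-(\mathbf 1_B+\mathbf 1_C)\,F. \tag{4}
$$

By optimality, the left side has expectation at most zero. Take expectations, integrate over $t>0$, and sum over $v$. This gives

$$
\begin{aligned}
\mathbb E\sum_v p(v\mid A)\,\varphi(\Omega,v)
&\le \mathbb E\Big[F\sum_v\big(p(v\mid A)+c\,q(v\mid S)\,\mathbf 1\{e(A)=m\}\big)\Big]\\
&=\mathbb EF+c\,\mathbb E\big[F\,\mathbf 1\{e(A)=m\}\big]\\
&\le(1+c/M)\,\mathbb EF. \qquad\blacksquare
\end{aligned}
$$

### 3.2 Replacing test channels one at a time

Let $V_0,\dots,V_K$ be finite-valued random variables, with $V_0$ the source. For $1\le k\le K$, let $A_k$ and $S_k$ be functions of $(V_0,\dots,V_{k-1})$, and assume

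$$
(V_0,\dots,V_{k-1})-A_k-V_k. \tag{5}
$$

Put $r_k=I(A_k;V_k\mid S_k)$. By (5), $r_k=H(V_k\mid S_k)-H(V_k\mid A_k)$.

**Proposition 3.** *Let $G_n$ be sets that contain the i.i.d. blocks $(V_0^n,\dots,V_K^n)$ with probability tending to 1, and let $\delta>0$. There are maps $e_k$, taking at most $M_k=\lceil\exp(n(r_k+2\delta))\rceil$ values, and maps $g_k$, such that the blocks*

$$
\tilde V_0=V_0^n,\qquad \tilde V_k=g_k\big(e_k(\tilde A_k),\tilde S_k\big)\quad(1\le k\le K) \tag{6}
$$

*satisfy $\mathbb P\{(\tilde V_0,\dots,\tilde V_K)\in G_n\}\to1$. Here $\tilde A_k$ and $\tilde S_k$ are computed letter by letter from $\tilde V_0,\dots,\tilde V_{k-1}$.*

*Proof.* Let $p_k$ and $q_k$ be the $n$-fold products of $P_{V_k\mid A_k}$ and $P_{V_k\mid S_k}$. Conditional distributions given null events are chosen arbitrarily. Put $c_k=\exp(n(r_k+\delta))$. By the weak law of large numbers,

$$
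p_k(V_k^n\mid A_k^n)\le c_k\,q_k(V_k^n\mid S_k^n) \tag{7}
$$

with probability tending to 1. We may therefore shrink $G_n$ so that all its elements satisfy (7) for every $k$.

By (5), the i.i.d. blocks can be generated from $\Omega=V_0^n$ in $K$ stages, where stage $k$ samples from $p_k$. Call a run *successful* if it ends in $G_n$. We replace the stages, in order, by maps of the form (6).

Suppose the stages before $k$ have been replaced, so that $\tilde A_k$ and $\tilde S_k$ are functions of $\Omega$. Let $\varphi(\omega,v)$ be the probability of success when $\Omega=\omega$, stage $k$ is made to output $v$, and the later stages still sample. The current success probability is $\mathbb E\sum_v p_k(v\mid\tilde A_k)\varphi(\Omega,v)$.

Success requires (7), so (3) holds. Lemma 2 therefore replaces stage $k$ while keeping at least a fraction $(1+\exp(-n\delta))^{-1}$ of the success probability. After all $K$ replacements, that probability is at least

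$$
(1+\exp(-n\delta))^{-K}\ \mathbb P\{(V_0^n,\dots,V_K^n)\in G_n\}\longrightarrow1. \qquad\blacksquare
$$

### 3.3 Proof of Theorem 1

Apply Proposition 3 with $V_0=(X,Y_1,Y_2)$ and the following four stages. Condition (5) follows from (1).

| $k$ | $V_k$ | $A_k$ | $S_k$ | $r_k$ | sent by encoder |
|---|---|---|---|---|---|
| 1 | $U_1$ | $Y_1$ | constant | $I(Y_1;U_1)$ | 1 |
| 2 | $U_2$ | $Y_2$ | constant | $I(Y_2;U_2)$ | 2 |
| 3 | $W_2$ | $(Y_2,U_2)$ | $U$ | $I(Y_2;W_2\mid U)$ | 2 |
| 4 | $W_1$ | $(Y_1,U_1)$ | $(U,W_2)$ | $I(Y_1;W_1\mid U,W_2)$ | 1 |

Let $G_n$ be the set of blocks on which each $f_j$, applied letter by letter, has average distortion at most $D_j+\delta$. Its i.i.d. probability tends to 1 by the weak law.

The maps (6) form a code for our network. Encoder $i$ computes $\tilde U_i$ from $Y_i^n$, so it can compute and send both of its indices $e_k(\tilde A_k)$. Decoder $i$ computes $\tilde U_i$. Decoder 3 computes $\tilde U_1,\tilde U_2,\tilde W_2,\tilde W_1$ in that order. Each decoder $j$ applies $f_j$ and has expected distortion at most $D_j+\delta+d_{\max}\cdot o(1)$.

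The two rates are $r_1+r_4$ and $r_2+r_3$, each up to $4\delta+o(1)$. We have $r_1+r_4=\alpha$. By (1) and the chain rule,

$$
r_3+r_4=I(Y_1,Y_2;W_2\mid U)+I(Y_1,Y_2;W_1\mid U,W_2)=I(Y_1,Y_2;W_1,W_2\mid U),
$$

so $r_1+r_2+r_3+r_4=\sigma$. Since $\delta$ is arbitrary, the rate pair $(\alpha,\sigma-\alpha)$ is achievable with distortions $D_1,D_2,D_3$. By symmetry, so is $(\sigma-\beta,\beta)$.

The set of achievable tuples is convex: use one code on the first $\lfloor\lambda n\rfloor$ letters and another on the rest. It is also preserved by increasing the rates. Now let $(R_1,R_2)$ satisfy (2). If $R_1\ge\sigma-\beta$, the pair dominates $(\sigma-\beta,\beta)$. Otherwise it dominates $(R_1,\sigma-R_1)$, which lies on the segment between the two achievable pairs. This proves both assertions of the theorem. $\blacksquare$

The proof is complete. The last two sections show that the same argument gives the variants of Theorem 1 that appear in [1].

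## 4. Observations with a common part

Chen and Berger also state an extension to observations with a common part [1, Theorem 4], omitting the proof. It requires only a longer table.

Let $Z$ be a function of $Y_1$ and also a function of $Y_2$. Suppose that the conditional law of the auxiliary variables, given the source, is

$$
P(z_0,z_1,z_2,z_3\mid z)\prod_{i=1}^2P(u_i\mid y_i,z_0,z_i)\,P(w_i\mid y_i,z_0,z_1,z_2,z_3,u_i).
$$

The Markov conditions of that theorem give this factorization, once the misprinted $Y_1$ in the middle of the chain for $U_2$ is read as $Y_2$. Put $T=(Z_0,Z_1,Z_2,Z_3,U_1,U_2)$ and use these stages.

| $V_k$ | $A_k$ | $S_k$ | $r_k$ | sent by |
|---|---|---|---|---|
| $Z_0$ | $Z$ | constant | $I(Z;Z_0)$ | both |
| $Z_1$ | $Z,Z_0$ | $Z_0$ | $I(Z;Z_1\mid Z_0)$ | 1 |
| $Z_2$ | $Z,Z_0,Z_1$ | $Z_0$ | $I(Z,Z_1;Z_2\mid Z_0)$ | 2 |
| $Z_3$ | $Z,Z_0,Z_1,Z_2$ | $Z_0,Z_1,Z_2$ | $I(Z;Z_3\mid Z_0,Z_1,Z_2)$ | 2 |
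| $U_i$ ($i=1,2$) | $Y_i,Z_0,Z_i$ | $Z_0,Z_i$ | $I(Y_i;U_i\mid Z_0,Z_i)$ | $i$ |
| $W_2$ | $Y_2,Z_0,\dots,Z_3,U_2$ | $T$ | $I(Y_2;W_2\mid T)$ | 2 |
| $W_1$ | $Y_1,Z_0,\dots,Z_3,U_1$ | $T,W_2$ | $I(Y_1;W_1\mid T,W_2)$ | 1 |

Both encoders can compute $\tilde Z_0,\dots,\tilde Z_3$ from $Z^n$, and encoder $i$ can then compute $\tilde U_i$. Decoder $i$ obtains $(\tilde Z_0,\tilde Z_i,\tilde U_i)$, and decoder 3 obtains every auxiliary block. Each reconstruction may be any function of the corresponding variables.

Put

$$
b_i=I(Y_i;Z_0,Z_i,U_i)=I(Z;Z_0,Z_i)+I(Y_i;U_i\mid Z_0,Z_i).
$$

Add the rows for each sender, exchange the roles of the encoders, and time-share as in Section 3.3. The resulting region is

$$
\begin{aligned}
R_1&\ge b_1+I(Y_1;W_1\mid T,W_2),\\
R_2&\ge b_2+I(Y_2;W_2\mid T,W_1),\\
R_1+R_2&\ge b_1+b_2+I(Z_1;Z_2\mid Z,Z_0)+I(Z;Z_3\mid Z_0,Z_1,Z_2)+I(Y_1,Y_2;W_1,W_2\mid T).
\end{aligned}
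$$

The individual bounds are those of [1, Theorem 4]. The sum bound printed there exceeds this one by $I(Z;Z_1\mid Z_0)+I(Z;Z_2\mid Z_0)\ge0$, so that theorem follows. Taking $U_i$ and $W_i$ constant gives the multiple description region of [1, Theorem 3(1)].

## 5. General alphabets and squared error

Theorem 1 also holds for standard Borel alphabets, with measurable $f_j$ and bounded measurable $d$. By (2), the four $r_k$ are finite. Two steps of the proof need adjustment. Both use the standard fact that densities of probability kernels on such spaces can be chosen jointly measurable.

**The test (7).** Let $h_k(a,s,v)\in[0,\infty]$ be the density of $P_{V_k\mid A_k=a}$ with respect to $P_{V_k\mid S_k=s}$, with value $\infty$ on the singular part. Then $\log h_k(A_k,S_k,V_k)$ is integrable with mean $r_k$. Replace (7) by the requirement that the $n$ values of $h_k$ be finite and have product at most $c_k$. The weak law applies as before. Hypothesis (3) becomes: for each $\omega$, the restriction of the measure $p(\cdot\mid A(\omega))$ to $\{v:\varphi(\omega,v)>0\}$ is at most $c\,q(\cdot\mid S(\omega))$.

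**The optimal code.** In each of the four stages, $S=\tilde S_k$ is determined by earlier messages, so it has finite range. Thus $\mu=\sum_s q(\cdot\mid s)$ is a finite measure. Let $q(v\mid s)\le1$ be the $\mu$-density of $q(\cdot\mid s)$. Let $p(v\mid a)$ be the $\mu$-density of the absolutely continuous part of $p(\cdot\mid a)$. By the modified hypothesis, the singular part gives no mass to $\{\varphi>0\}$, and for each $\omega$, (3) holds for $\mu$-almost every $v$.

Choose a measurable code whose expected reward is within $\eta$ of the supremum. Every modification then has $\mathbb E(F'-F)\le\eta$. Take expectations in (4) and integrate against $\mu(dv)\,dt$ over $0<t<c$. This range of $t$ suffices because $p\le cq\le c$ almost everywhere on $\{\varphi>0\}$. We obtain Lemma 2 with an additive loss of at most $\eta c\,\mu(\mathcal V)$. Choose $\eta$ to make this loss at most $1/n$. The rest of the proof is unchanged.

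**Squared error.** Suppose $d(x,\hat x)=(x-\hat x)^2$ and $\mathbb EX^2<\infty$. Clip each $f_j$ to $[-L,L]$. For large $L$ this changes the single-letter distortions arbitrarily little. The distortion at each letter is then at most $(|X|+L)^2$. Block averages of this integrable variable are uniformly integrable, so the vanishing-probability event of missing $G_n$ contributes $o(1)$. Theorem 1 therefore also holds in the quadratic Gaussian setting of [1, Section V].
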